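\documentclass{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problems}[theorem]{Problems}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Directed J\'onsson terms without idempotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a variety with quasi J\'onsson terms has quasi directed
J\'onsson terms. Thus the theorem of Kazda, Kozik, McKenzie and Moore holds
for the height one identities used in infinite-domain constraint
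satisfaction. The same is true for Gumm terms. We also show that quasi
J\'onsson polymorphisms imply bounded width over transitive finitely bounded
homogeneous structures with free amalgamation, and that finite boundedness
cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

J\'onsson \cite{J} described congruence distributivity by a chain of ternary
terms. Kazda, Kozik, McKenzie and Moore \cite{KKMM} showed that the chain can
always be taken to be directed, and Lipparini \cite{L} found a way to direct it
without making it longer. Both proofs use the idempotence of the terms.

In constraint satisfaction over infinite domains idempotence is not available,
and Maltsev conditions are replaced by their height one, or ``quasi'', versions
\cite{BOP,Bo}. For a finite structure this makes no difference, since one can
pass to the core. For an infinite structure it does: $(\mathbb N;\neq)$ has a
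quasi majority polymorphism, while its idempotent polymorphisms are
projections. Nor do theorems about idempotent conditions transfer
automatically. For example, there is a weakest nontrivial idempotent strong
Maltsev condition \cite{O}, but no weakest nontrivial height one condition
\cite{BMOOPW}.

Accordingly, quasi J\'onsson operations and quasi directed J\'onsson operations
have been treated as two different hypotheses; see \cite{Bo,NPW,W}. The second
easily implies the first. The converse has been open, to our knowledge even for
polymorphism clones of $\omega$-categorical structures. We prove that it holds
in every clone (Theorem \ref{main}).

Here are the identities in question. Ternary terms $t_0,\dots,t_n$ are
\emph{quasi J\'onsson terms} of a variety $\mathcal V$ if, for some unary term
$e$, the variety satisfies
\begin{align}
t_i(x,y,x)&\approx e(x), &&\text{for } 0<i<n, \tag{Q1}\label{q1}\\
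t_0(x,y,z)&\approx e(x),\quad t_n(x,y,z)\approx e(z), \tag{Q2}\label{q2}\\
t_i(x,x,z)&\approx t_{i+1}(x,x,z), &&\text{for even } i<n, \tag{Q3}\label{q3}\\
t_i(x,z,z)&\approx t_{i+1}(x,z,z), &&\text{for odd } i<n. \tag{Q4}\label{q4}
\end{align}
They are \emph{quasi directed J\'onsson terms} if \eqref{q1} and \eqref{q2}
hold together with
\begin{equation}
t_i(x,z,z)\approx t_{i+1}(x,x,z),\qquad\text{for all } i<n. \tag{D}\label{d}
\end{equation}
Since $e(x)\approx t_0(x,x,x)$, these are height one conditions. The classical
notions are the case $e(x)=x$.

Our method comes from \cite{L}. One regards the chain as a path of binary
terms, and reverses an arrow by substituting binary terms into one another, just
as a Pixley term $t$ is turned into the majority term $t(x,t(x,y,z),z)$. In
\cite{L} the reversals are prepared by connecting distant terms of the path, and
this is the step which needs idempotence; see Remark \ref{idem}. We avoid it by
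using the path in two roles at once. We travel along an inner copy, and each
time we meet a backward arrow we wrap the current term in a new outer layer,
which reverses that arrow. When the inner copy is exhausted, every outer layer
has already passed the first backward arrow of the path. What remains is
therefore a path with fewer changes of direction, and we conclude by induction,
as in \cite{KKMM}. This also gives a short proof of the original theorem of
\cite{KKMM}. Unlike \cite{L}, we do not preserve the number of terms.

Quasi J\'onsson operations are of interest mainly because of two results on
finite structures in a finite signature: J\'onsson polymorphisms imply bounded
width \cite{BK}, and even a near unanimity polymorphism \cite{Ba}. The infinite
analogues of the first result known to us are the following. Wrona \cite{W}
derived bounded width from quasi directed J\'onsson operations over finitely
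bounded homogeneous symmetric binary structures with free amalgamation. Nagy,
Pinsker and Wrona \cite{NPW} derived it from quasi J\'onsson operations over
certain $k$-homogeneous, $(k-1)$-transitive structures of finite duality. In
Section \ref{width} we obtain bounded width over all transitive finitely
bounded homogeneous structures with free amalgamation, with no restriction on
arities or symmetry. We also show that neither of the two finite results extends
to all $\omega$-categorical structures in a finite signature. The case of
arbitrary finitely bounded homogeneous structures remains open.

\section{Preliminaries}\label{prel}

The arrows below are those of \cite{L}, which in turn builds on
\cite{KKMM,KV}. The only change is that we keep track of diagonals.

\begin{convention}\label{conv}
We fix a variety $\mathcal V$ and identify terms which are equal in
$\mathcal V$. A statement about a clone is obtained by taking the variety it
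generates.

For a unary term $e$, let $F_e$ be the set of binary terms $s(x,z)$ with
$s(x,x)=e(x)$. It contains $x_e=e(x)$ and $z_e=e(z)$. If $s\in F_e$ and
$p,q\in F_f$, then $s(p,q)\in F_{ef}$, where $ef$ is the term $e(f(x))$. In
particular,
\begin{equation}\label{ends}
x_e(x_f,q)=x_{ef}\qquad\text{and}\qquad z_e(p,z_f)=z_{ef}.
\end{equation}
We write $\bar x$ and $\bar z$ for $x_e$ and $z_e$ when $e$ is determined by
the context. The two arguments substituted into a binary term will always
belong to the same set $F_f$.
\end{convention}

\begin{definition}\label{arrows}
Let $r,s\in F_e$. We write $r\dashrightarrow s$ if there is a ternary term $t$
with
\[
t(x,x,z)=r(x,z)\qquad\text{and}\qquad t(x,z,z)=s(x,z).
\]
If $t$ can be chosen so that also $t(x,y,x)=e(x)$, we write $r\to s$ and call
the arrow \emph{solid}. The transitive closures of $\to$ and $\dashrightarrow$
are denoted by $\le$ and $\preceq$, respectively. Thus $r\le s$ implies
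$r\preceq s$. Neither relation need be antisymmetric.
\end{definition}

\begin{example}\label{paths}
(a) Quasi J\'onsson terms give a path
\[
x_e\to s_2\leftarrow s_3\to s_4\leftarrow\cdots\ z_e ,
\]
where $s_2=t_1(x,z,z)=t_2(x,z,z)$, $s_3=t_2(x,x,z)=t_3(x,x,z)$, and so on.
Conversely, any path of solid arrows from $x_e$ to $z_e$, however oriented, can
be made alternating by inserting loops (Proposition \ref{subst}(i)). Its
witnesses are then quasi J\'onsson terms.

(b) Quasi directed J\'onsson terms exist if and only if $x_e\le z_e$ for some
$e$. By (a), they yield quasi J\'onsson terms.

(c) Call $c\in F_e$ \emph{terminal} if $z_e\dashrightarrow c$, that is, if some
term $p$ satisfies $p(x,z,z)=c(x,z)$ and $p(x,x,z)=e(z)$. The variety has
\emph{quasi Gumm terms} if some $x_e$ is joined to a terminal term by a path of
solid arrows. It has \emph{quasi directed Gumm terms} if $x_e\le c$ for some
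$e$ and some terminal $c$. For $e(x)=x$ these are the usual conditions
\cite{KKMM,L}.
\end{example}

\section{Substitution rules}\label{rules}

The next proposition adapts the parts of \cite[Proposition 3.2]{L} that we
need. Clause (iv) is the reversal of an arrow.

\begin{proposition}\label{subst}
Let $r,s\in F_e$ and $p,p',q,q'\in F_f$.
\begin{enumerate}[(i)]
\item $s\to s$ and $x_e\dashrightarrow s\dashrightarrow z_e$.
\item If $p\le p'$ and $q\le q'$, then $s(p,q)\le s(p',q')$. The same holds
with $\preceq$ in place of $\le$.
\item If $r\le s$ and $p\preceq q$, then $r(p,q)\le s(p,q)$.
\item If $r\le s$ and $p\preceq q$, then $s(q,p)\le r(q,p)$.
\item If $s$ and $q$ are terminal, then so is $s(p,q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The three witnesses are $s(x,z)$, $s(x,y)$ and $s(y,z)$.

(ii) By (i) it is enough to consider single arrows. If $\alpha$ and $\gamma$
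witness $p\dashrightarrow p'$ and $q\dashrightarrow q'$, then
$s(\alpha,\gamma)$ witnesses $s(p,q)\dashrightarrow s(p',q')$. If both arrows
are solid, the value of this term at $(x,y,x)$ is $s(f(x),f(x))=ef(x)$.

(iii) and (iv). We may assume that $r\to s$, with witness $t$. Let
$p=m_0\dashrightarrow m_1\dashrightarrow\cdots\dashrightarrow m_h=q$, and let
$\beta_j$ witness $m_j\dashrightarrow m_{j+1}$. For arbitrary $a,a'\in F_f$, the
term
\[
t\bigl(a(x,z),\beta_j(x,y,z),a'(x,z)\bigr)
\]
witnesses $t(a,m_j,a')\to t(a,m_{j+1},a')$. Indeed, its value at $(x,y,x)$ is
$t(f(x),\beta_j(x,y,x),f(x))=ef(x)$. Hence $t(a,p,a')\le t(a,q,a')$. The choice
$(a,a')=(p,q)$ gives (iii), and the choice $(a,a')=(q,p)$ gives (iv).

(v) Let $t,\alpha,\beta,\gamma$ witness $z_e\dashrightarrow s$,
$x_f\dashrightarrow p$, $x_f\dashrightarrow q$ and $z_f\dashrightarrow q$,
respectively. The term $t(\alpha,\beta,\gamma)$ has the value
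$t(x_f,x_f,z_f)=z_{ef}$ at $(x,x,z)$, and the value $t(p,q,q)=s(p,q)$ at
$(x,z,z)$.
\end{proof}

The following consequence allows us to pass a backward arrow at the cost of one
outer layer.

\begin{corollary}\label{wrap}
If $x_e\le b\ge d$ in $F_e$ and $x_f\le u\ge w$ in $F_f$, then
$x_{ef}\le d(u,w)$.
\end{corollary}

\begin{proof}
We have
\[
x_{ef}=x_e(x_f,w)\le b(x_f,w)\le b(u,w)\le d(u,w).
\]
The first inequality is Proposition \ref{subst}(iii), since $x_f\preceq w$. The
second is (ii). The third is (iv), since $d\le b$ and $w\preceq u$.
\end{proof}

\begin{remark}\label{idem}
In an idempotent variety a binary term $s$ can be written both as $r(s,s)$ and
as $s(\bar x,\bar z)$. The two expressions are used together in
\cite[Proposition 4.1]{L} to connect distant terms of a path. If $r\in F_e$,
they now become $e(s(x,z))$ and $s(e(x),e(z))$, which are different in general.
No step below identifies them.
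\end{remark}

\section{Quasi J\'onsson terms can be directed}\label{dir}

\begin{proposition}\label{shorten}
Let $k\ge1$ and suppose that, in $F_e$,
\begin{equation}\label{fence}
\bar x\le c_0\ge c_1\le c_2\ge\cdots\ge c_{2k-1}\le c_{2k},
\end{equation}
with $c_{2k}$ terminal. Then in $F_{e^{k+1}}$ there are terms
\[
\bar x\le c_0^*\ge c_1^*\le\cdots\le c_{2k-2}^*,
\]
with $c^*_{2k-2}$ terminal. If $c_{2k}=\bar z$, we can have
$c^*_{2k-2}=\bar z$.
\end{proposition}

\begin{proof}
Write $c=c_{2k}$. For $0\le i\le k$ we define maps
$g_i\colon F_e\to F_{e^{i+1}}$, and for $1\le i\le k$ terms $u_i\in F_{e^i}$, by
\[
g_0(s)=s,\qquad u_i=g_{i-1}(c_{2i-2}),\qquad
g_i(s)=c_1\bigl(u_i,g_{i-1}(s)\bigr).
\]
By Proposition \ref{subst}(ii), each $g_i$ preserves $\le$ and $\preceq$.

\begin{claim}\label{inner}
$\bar x\le g_i(c_{2i})$ for $0\le i\le k$. In particular, $\bar x\le u_i$ for
$1\le i\le k$.
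\end{claim}

The case $i=0$ is part of \eqref{fence}. Let $i\ge1$ and assume the claim for
$i-1$. Then
\[
\bar x\le u_i=g_{i-1}(c_{2i-2})\ge g_{i-1}(c_{2i-1}).
\]
Since also $\bar x\le c_0\ge c_1$, Corollary \ref{wrap} gives
\[
\bar x\le c_1\bigl(u_i,g_{i-1}(c_{2i-1})\bigr)=g_i(c_{2i-1})\le g_i(c_{2i}).
\]
This proves the claim.

Thus $\bar x\le g_k(c)$, where all the outer layers of $g_k(c)$ are copies of
$c_1$. We next advance them to $c_2$. Define terms of $F_{e^{i+1}}$ by
\[
h_0=c,\qquad h_i=c_2(u_i,h_{i-1}).
\]
We show by induction that $g_i(c)\le h_i$, the case $i=0$ being trivial. Since
$c$ is terminal, $c_{2i-2}\dashrightarrow\bar z\dashrightarrow c$, and so
$u_i\preceq g_{i-1}(c)$. By Proposition \ref{subst}(iii) and (ii),
\[
g_i(c)=c_1\bigl(u_i,g_{i-1}(c)\bigr)\le c_2\bigl(u_i,g_{i-1}(c)\bigr)
\le c_2(u_i,h_{i-1})=h_i .
\]
Consequently
\begin{equation}\label{up}
\bar x\le h_k .
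\end{equation}

If $k=1$, take $c_0^*=h_1=c(u_1,c)$. This term is terminal by Proposition
\ref{subst}(v), and it equals $\bar z$ if $c=\bar z$, by \eqref{ends}.

Let now $k\ge2$. For $s\in F_e$ define $s^{[i]}\in F_{e^{i+1}}$ by
\[
s^{[0]}=c,\qquad s^{[i]}=s\bigl(\bar x,s^{[i-1]}\bigr).
\]
If $r\le s$, then $r^{[i]}\le s^{[i]}$. Indeed, inductively,
\[
r\bigl(\bar x,r^{[i-1]}\bigr)\le r\bigl(\bar x,s^{[i-1]}\bigr)
\le s\bigl(\bar x,s^{[i-1]}\bigr),
\]
by Proposition \ref{subst}(i)--(iii). Moreover $c_2^{[i]}\le h_i$, by induction,
Proposition \ref{subst}(ii) and the inequalities $\bar x\le u_i$. Together with
\eqref{up} this gives
\[
\bar x\le h_k\ge c_2^{[k]}\ge c_3^{[k]}\le c_4^{[k]}\ge\cdots\le c_{2k}^{[k]} .
\]
Take $c_0^*=h_k$ and $c_j^*=c_{j+2}^{[k]}$ for $1\le j\le 2k-2$. The last term
$c^{[k]}$ is terminal by repeated use of Proposition \ref{subst}(v). If
$c=\bar z$, it equals $\bar z$ by \eqref{ends}.
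\end{proof}

\begin{theorem}\label{main}
Every variety with quasi J\'onsson terms $t_0,\dots,t_n$ has quasi directed
J\'onsson terms $d_0,\dots,d_m$, where $m$ depends only on $n$. In particular, a
structure has quasi J\'onsson polymorphisms if and only if it has quasi directed
J\'onsson polymorphisms.
\end{theorem}

\begin{proof}
After adding a loop at the end if necessary, the path in Example
\ref{paths}(a) has the form \eqref{fence} with $c_{2k}=\bar z$. Applying
Proposition \ref{shorten} $k$ times, we get $x_f\le z_f$ for a power $f$ of $e$.
By Example \ref{paths}(b) there are quasi directed J\'onsson terms. The
construction can be carried out once and for all in the variety defined by
\eqref{q1}--\eqref{q4}, so $m$ depends only on $n$.
\end{proof}

\begin{theorem}\label{gumm}
Every variety with quasi Gumm terms has quasi directed Gumm terms.
\end{theorem}

\begin{proof}
By inserting loops, a path as in Example \ref{paths}(c) can be put in the form
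\eqref{fence}. Apply Proposition \ref{shorten} $k$ times.
\end{proof}

\begin{example}\label{explicit}
Let $n=4$, so that $\bar x\to s_2\leftarrow s_3\to\bar z$. The proof produces
the directed path
\[
\bar x\to s_2(\bar x,s_3)\to s_2(s_2,s_3)\to s_3(s_2,s_3)\to s_3(s_2,\bar z)
\to\bar z
\]
in $F_{e^2}$. Its five arrows are witnessed by
\begin{align*}
d_1(x,y,z)&=t_1\bigl(e(x),s_3(x,y),s_3(x,z)\bigr),\\
d_2(x,y,z)&=s_2\bigl(t_1(x,y,z),s_3(x,z)\bigr),\\
d_3(x,y,z)&=t_2\bigl(s_2(x,z),t_2(x,y,z),s_3(x,z)\bigr),\\
d_4(x,y,z)&=s_3\bigl(s_2(x,z),t_3(x,y,z)\bigr),\\
d_5(x,y,z)&=t_3\bigl(s_2(x,z),s_2(y,z),e(z)\bigr).
\end{align*}
The reversal takes place in $d_3$.
\end{example}

\section{Bounded width over homogeneous structures}\label{width}

We refer to \cite{Bo} for the model-theoretic notions. Theorem \ref{main} lets
us compute with directed terms throughout this section. Shrinking an instance
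along a sink component of a digraph of implications is a familiar strategy, as
is the reduction to injective instances; compare \cite{BK,NP,NPW,W}.

\begin{assumption}\label{ass}
Let $\mathbb A$ be a countably infinite homogeneous structure with finitely many
relations, all of arity at most $k$, where $k\ge2$. Assume that
$G=\operatorname{Aut}(\mathbb A)$ is transitive. Let $\mathbb B$ be a structure
on $A$ whose relations are first-order definable in $\mathbb A$ and include
$\neq$ and all the orbits of $k$-tuples.

Two maps $f,g$ from a finite set to $A$ are \emph{conjugate} if $g=\alpha f$ for
some $\alpha\in G$. By homogeneity this can be tested on subsets of size at most
$k$. A relation $R\subseteq A^V$, with $V$ finite, is \emph{invariant} if it is
preserved by all polymorphisms of $\mathbb B$. Invariant relations are unions of
orbits, so there are finitely many for each $V$. They are closed under primitive
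positive definitions, and every orbit is invariant. In particular, a unary
polymorphism sends every finite tuple to a conjugate tuple.
\end{assumption}

We say that $\mathbb A$ is \emph{bounded by $b$} if a finite structure embeds in
$\mathbb A$ whenever all its substructures with at most $b$ elements do. It is
\emph{finitely bounded} if this holds for some $b$.

An \emph{instance} on a finite set $V$ of variables is a finite family of
invariant relations $R\subseteq A^L$, its \emph{constraints}, with
\emph{scopes} $L\subseteq V$. A \emph{solution} is a map $V\to A$ whose
restriction to each scope lies in the corresponding constraint. The instance is
\emph{$(k,l)$-minimal} if every set of at most $l$ variables lies in some scope
and, for every set $S$ of at most $k$ variables, all the constraints whose scope
contains $S$ have the same projection $D_S$ on $S$. The structure $\mathbb B$
has \emph{relational width $(k,l)$} if every $(k,l)$-minimal instance with
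nonempty constraints has a solution. It has \emph{bounded width} if it has some
relational width. In a finite signature, bounded width puts the constraint
satisfaction problem of $\mathbb B$ in P.

We need only the following consequence of free amalgamation.

\begin{definition}\label{cycles}
A \emph{cycle of span $r$} is a family of injective maps $f_i\colon V_i\to A$,
with $i\in\mathbb Z_N$ and $V_i$ finite, such that
\begin{enumerate}[(a)]
\item $f_i$ and $f_{i+1}$ are conjugate on $V_i\cap V_{i+1}$;
\item for every point $v$, the set $\{i: v\in V_i\}$ is either $\mathbb Z_N$ or
an interval with at most $r$ elements.
\end{enumerate}
A \emph{realization} is an injective map $\bigcup_iV_i\to A$ which is conjugate
to $f_i$ on each $V_i$. We say that $\mathbb A$ \emph{closes long cycles} if,
for each $r$, every cycle of span $r$ with $N$ large enough has a realization.
\end{definition}

\begin{example}\label{free}
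Suppose that the age of $\mathbb A$ has free amalgamation, and take a cycle with
$N>3r$. The indices $i$ for which $V_i$ contains a given set form an interval or
all of $\mathbb Z_N$. Hence the structures induced on the $V_i$ by the $f_i$
agree on overlaps. Form their union, with no further relations. If any two
points of a nonempty subset lie in a common $V_i$, then the whole subset lies in
some $V_i$, because pairwise intersecting intervals of this length have a common
element. A free amalgamation class is determined by the substructures in which
any two points occur together in a relation. So the union embeds in $\mathbb A$,
and $\mathbb A$ closes long cycles.

In this case $\neq$ is automatically invariant. Let $O$ be the orbit of the free
amalgam of two points. Either $O$ is $\neq$, or there is another orbit $O'$ of
pairs of distinct points, and then $x\neq y$ is equivalent to
$\exists z\,(O(x,z)\wedge O'(y,z))$.

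The random tournament closes long cycles too, although its age does not have
free amalgamation. The order of the rationals does not.
\end{example}

\begin{theorem}\label{bw}
Under Assumption \ref{ass}, suppose that $\mathbb A$ is bounded by $b$ and
closes long cycles. If $\mathbb B$ has quasi J\'onsson polymorphisms, then it
has relational width $(k,\max(k+1,b))$.
\end{theorem}

The next three lemmas are stated under the hypotheses of the theorem. We fix
quasi directed J\'onsson polymorphisms $d_0,\dots,d_m$, with unary part $e$.

\begin{lemma}\label{group}
\begin{enumerate}[(i)]
\item If $X\subseteq A$ is finite and $a\notin X$, then some automorphism fixes
$X$ pointwise and moves $a$.
\item If $O$ is an orbit of pairs of distinct points and $a\neq a'$, then there
is a directed $O$-path from $a$ to $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V_0=X\cup\{a\}$, let $V_1=X\cup\{a^*\}$ for a new point $a^*$, and let
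the other $V_i$ be $X$. Map the points of $A$ to themselves and $a^*$ to $a$. A
realization, normalized to be the identity on $V_0$, sends $a^*$ to a point
different from $a$ and conjugate to it over $X$.

(ii) Let $V_i=\{v_{i-1},v_i\}$ for $0<i<N$, mapped to a pair in $O$, and let
$V_0=\{v_0,v_{N-1}\}$, mapped to $(a,a')$. By transitivity this is a cycle. Take
a realization which agrees with $f_0$ on $V_0$.
\end{proof}

A map $f$ \emph{separates} two variables $u,v$ if $f(u)\neq f(v)$.

\begin{lemma}\label{sep}
Let $R\subseteq A^V$ be nonempty and invariant, and let $\Pi$ be a set of pairs
of variables. If each pair in $\Pi$ is separated by some member of $R$, then one
member of $R$ separates them all.
\end{lemma}

\begin{proof}
Take a counterexample with $\Pi$ minimal, and two distinct pairs $\{u,v\}$ and
$\{u',v'\}$ in $\Pi$. Keep only the members of $R$ which separate all the other
pairs of $\Pi$. This leaves an invariant relation, still called $R$, in which no
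member separates both chosen pairs. By minimality, some $q\in R$ separates $u,v$
and some $p\in R$ separates $u',v'$.

Put $c=p(u)=p(v)$. Exchanging $u'$ and $v'$ if necessary, assume that
$c\neq p(v')$. By Lemma \ref{group}(i), $p$ has a conjugate $p'$ with
$p'(v')=p(v')$ and $c'=p'(u)=p'(v)\neq c$.

Let $r\in R$ and $0<i<m$. Then $d_i(p,r,p')$ separates $u',v'$. Indeed, by
\eqref{q1} its value at $v'$ equals $d_i(p(v'),a,p'(v'))$ for any $a$. We can
take $a\neq r(u')$, and $d_i$ preserves $\neq$. Hence $d_i(p,r,p')$ does not
separate $u,v$, that is,
\[
d_i(c,r(u),c')=d_i(c,r(v),c').
\]
Apply this to conjugates of $q$ along a path from $c$ to $c'$ given by Lemma
\ref{group}(ii). We get $d_i(c,c,c')=d_i(c,c',c')$. Now \eqref{q2} and \eqref{d}
give $e(c)=e(c')$, which is impossible since $e$ preserves $\neq$.
\end{proof}

\begin{lemma}\label{quo}
Let $K\subsetneq S$ be finite sets, let $D\subseteq A^S$ be an invariant set of
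injective maps, and let $Q$ be an invariant quasi-order on $D$. Suppose that
\begin{enumerate}[(a)]
\item any two $Q$-related maps agree on $K$;
\item if $f,g\in D$ are conjugate and agree on $K$, then $(f,g)\in Q$.
\end{enumerate}
Then $(f,g)\in Q$ whenever $f,g\in D$ agree on $K$.
\end{lemma}

\begin{proof}
We use induction on $|S\setminus K|$. Suppose first that it is $1$, and write
maps as $(\mathbf a,c)$, where $\mathbf a$ is the restriction to $K$. Let
$(\mathbf a,c),(\mathbf a,c')\in D$ with $c\neq c'$. By (b) and Lemma
\ref{group}(i), $(\mathbf a,c)\mathrel Q(\mathbf a,c'')$ for some $c''\neq c$. By
Lemma \ref{group}(ii) there are $c=c_0,c_1,\dots,c_h=c'$ such that each
$(c_j,c_{j+1})$ is conjugate to $(c,c'')$. Hence
$(\mathbf a_j,c_j)\mathrel Q(\mathbf a_j,c_{j+1})$ for suitable tuples
$\mathbf a_j$. Apply $d_i$, for $0<i<m$, with this pair as the middle argument
and with the loops at $(\mathbf a,c)$ and $(\mathbf a,c')$ as the outer
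arguments. By \eqref{q1},
\[
\bigl(e(\mathbf a),d_i(c,c_j,c')\bigr)\mathrel Q
\bigl(e(\mathbf a),d_i(c,c_{j+1},c')\bigr).
\]
Transitivity, \eqref{q2} and \eqref{d} give
$(e(\mathbf a),e(c))\mathrel Q(e(\mathbf a),e(c'))$. This pair is conjugate to
the required one.

If $|S\setminus K|>1$, let $M$ consist of $K$ and one more element of $S$. The
pairs in $Q$ which agree on $M$ satisfy the hypotheses with $M$ in place of $K$.
By induction, any two members of $D$ which agree on $M$ are $Q$-related. Thus
$Q$ is the preimage of an invariant quasi-order on the projection of $D$ to $M$.
That quasi-order inherits (a) and (b), so the first case applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bw}]
Let $l=\max(k+1,b)$ and take a $(k,l)$-minimal instance with nonempty
constraints. We first reduce to the case in which all the maps in the
constraints are injective.

Call $u,v$ equivalent if no member of $D_{\{u,v\}}$ separates them. This is an
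equivalence relation, since $l\ge3$. Identify equivalent variables. The
resulting instance is again $(k,l)$-minimal: two sets of representatives of the
same $k$ or fewer classes can be changed into one another one variable at a
time, and each change takes place within a scope because $l\ge k+1$. Solutions
lift to the original instance. So we may assume that any two distinct variables
in a scope are separated by a member of its constraint.

Now delete all non-injective maps. Then, as long as possible, choose two
constraints $R,R'$ and a set $S$ of at most $k$ variables common to their
scopes, and delete from $R$ the maps whose restriction to $S$ is not in the
projection of $R'$. The relations remain invariant, and the process stops with a
$(k,l)$-minimal instance.

No constraint becomes empty in this process. To see this, note by induction that
each current constraint has the following description. Finitely many copies of
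the original constraints are glued in a tree along sets of at most $k$
variables. One takes the solutions which are injective on every copy and
projects them to the root copy. If injectivity is not required, minimality
allows us to extend any member of any copy to a solution of the whole tree.
Hence any two distinct variables of one copy are separated by some solution, and
Lemma \ref{sep} gives a solution which is injective on every copy.

Assume from now on that all the maps are injective. Suppose that every $D_S$ is
a single orbit. These orbits define a structure on $V$ in the signature of
$\mathbb A$. Each subset with at most $b$ elements lies in a scope, and so
embeds in $\mathbb A$. Therefore $V$ embeds in $\mathbb A$, and by homogeneity
the embedding is a solution.

It remains to show that, if some $D_S$ is not a single orbit, we can shrink the
constraints while keeping them nonempty and the instance $(k,l)$-minimal.
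Consider the finite digraph whose vertices are the pairs $(S,C)$, where
$1\le|S|\le k$ and $C$ is a nonempty proper invariant subset of $D_S$. There is
an edge from $(S,C)$ to $(S',C')$ if some constraint $R$, with scope containing
$S\cup S'$, satisfies
\[
C'=\{f|_{S'} : f\in R,\ f|_S\in C\}.
\]
The digraph is nonempty. Let $\Sigma$ be a strong component which no edge
leaves, and choose $(S_0,C_0)\in\Sigma$ with $|S_0|$ least possible.

\begin{claim}\label{sink}
Every $(S,C)\in\Sigma$ satisfies $S\supseteq S_0$.
\end{claim}

Suppose not. Then there is a closed walk
$(S_0,C_0),\dots,(S_r,C_r)=(S_0,C_0)$ in $\Sigma$ such that
$K=\bigcap_jS_j$ is a proper subset of $S_0$. Let $R_j$ be the projection to
$S_{j-1}\cup S_j$ of a constraint witnessing the $j$-th edge. Put $D=D_{S_0}$.
Let $P$ consist of the pairs $(f_0,f_r)$ for which there are maps
$f_j\in D_{S_j}$ such that $f_{j-1}$ and $f_j$ are the restrictions of a member
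of $R_j$, for $1\le j\le r$. Then $P$ is invariant, both its projections are
$D$, and $P$-related maps agree on $K$. Moreover, $f\in C_0$ and $(f,g)\in P$
imply $g\in C_0$.

For all large $h$, the relational power $P^h$ has the following property.
\begin{itemize}
\item[(*)] If $(f,g)\in P^h$, if $f',g'$ are conjugate to $f,g$, respectively,
and if $f',g'$ agree on $K$, then $(f',g')\in P^h$.
\end{itemize}
Indeed, extend the $S_j$ and $R_j$ periodically, and let
$f=f_0,f_1,\dots,f_{hr}=g$ witness $(f,g)\in P^h$. Introduce one point for each
variable $v$ and each maximal interval of indices $j\in[0,hr]$ with $v\in S_j$.
For $1\le j\le hr$, let $V_j$ consist of the points present at index $j-1$ or
$j$, with the injective map $f_{j-1}\cup f_j$. Let $V_0$ consist of the points
present at index $0$ or $hr$, with the map given by $f'$ and $g'$; here we
identify two points of $V_0$ if they receive the same value. The points coming
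from $K$ lie in every $V_j$. Before the identifications, every other point lies
in at most $r$ of the sets $V_1,\dots,V_{hr}$, and these are consecutive. For
$h\ge3$ we thus have a cycle of span $2r+1$. If $h$ is large it has a
realization, which we can normalize to agree with $f'$ and $g'$ on $V_0$. This
realization witnesses $(f',g')\in P^h$, proving (*).

There are only finitely many powers of $P$, so we can choose $h$ such that
$Q=P^h$ satisfies both (*) and $Q\circ Q=Q$. Let
$D'=\{f\in D:(f,f)\in Q\}$. Every $f\in D$ has a $Q$-successor in $D'$. For an
infinite $Q$-path starting at $f$ has two conjugate members after $f$, and by
(*) they lie in $D'$. In the same way, $f$ has a $Q$-predecessor in $D'$. The
restriction of $Q$ to $D'$ satisfies the hypotheses of Lemma \ref{quo}, again by
(*).

The sets $C_0$ and $D$ have the same projection to $K$. Otherwise $K$ is
nonempty, and together with the projection of $C_0$ it forms a vertex of
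$\Sigma$, against the choice of $S_0$. So, given $g\in D$, we can choose
$f\in C_0$ agreeing with $g$ on $K$. Let $f^+\in D'$ be a successor of $f$ and
$g^-\in D'$ a predecessor of $g$. They agree on $K$, and Lemma \ref{quo} gives
\[
f\mathrel Q f^+\mathrel Q g^-\mathrel Q g .
\]
Hence $g\in C_0$. Thus $C_0=D$, a contradiction which proves Claim \ref{sink}.

In every constraint whose scope contains $S_0$, keep only the maps whose
restriction to $S_0$ lies in $C_0$. These constraints remain nonempty and become
smaller. Let $|S|\le k$. If $S\supseteq S_0$, every constraint whose scope
contains $S$ now projects onto $\{f\in D_S: f|_{S_0}\in C_0\}$. If
$S\not\supseteq S_0$, every such constraint still projects onto $D_S$, since a
smaller projection would give a vertex of $\Sigma$ contradicting Claim
\ref{sink}. So the new instance is $(k,l)$-minimal. After finitely many
repetitions every $D_S$ is a single orbit.
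\end{proof}

Finite boundedness was used only to assemble the final solution, but it cannot
be omitted. By Henson \cite{H}, there is an infinite set $\mathcal F$ of finite
tournaments, each with at least three vertices, none of which embeds in another.
There is also a countable homogeneous oriented graph $\mathbb H$ in which a
countable oriented graph embeds exactly when it is \emph{$\mathcal F$-free},
that is, contains no member of $\mathcal F$. It is transitive, and its age has
free amalgamation. The next observation is elementary, but we have not seen it
in print. Recall that an operation $w$ of arity at least $3$ is a \emph{quasi
near unanimity} operation if $w(x,\dots,x,y,x,\dots,x)=w(x,\dots,x)$ for every
position of $y$.

\begin{proposition}\label{henson}
The expansion of $\mathbb H$ by $\neq$ and the orbits of pairs has quasi directed
J\'onsson polymorphisms $d_0,d_1,d_2,d_3$. It does not have bounded width, and it
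has no quasi near unanimity polymorphism.
\end{proposition}

\begin{proof}
For $x,y,z\in H$ put
\[
\delta_1(x,y,z)=
\begin{cases}
x&\text{if } x\in\{y,z\},\\
(x,z)&\text{if } x\neq y=z,\\
(1,x,y,z)&\text{otherwise,}
\end{cases}
\qquad
\delta_2(x,y,z)=
\begin{cases}
z&\text{if } z\in\{x,y\},\\
(x,z)&\text{if } x=y\neq z,\\
(2,x,y,z)&\text{otherwise.}
\end{cases}
\]
Let $X_i$ be the range of $\delta_i$. Let $\mathbb X$ be the digraph on
$X_1\cup X_2$ whose edges are the images of the edges of $\mathbb H^3$ under
$\delta_1$ and $\delta_2$.

There is a map $\pi\colon X_1\to H$ with $\pi\delta_1(x,y,z)=x$. It preserves all
the edges of $\mathbb X$ within $X_1$. This is clear for edges coming from
$\delta_1$. If $\delta_2(x,y,z)\in X_1$, then some value occurs at least twice
among $x,y,z$, and $\pi\delta_2(x,y,z)$ is that value. Two such triples take
their repeated values at a common position, so edges coming from $\delta_2$ are
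preserved too. Symmetrically, there is a homomorphism $\pi'$ from the subgraph on
$X_2$ to $\mathbb H$ with $\pi'\delta_2(x,y,z)=z$.

No edge joins $X_1\setminus X_2$ and $X_2\setminus X_1$. So a loop, a $2$-cycle
or a tournament in $\mathbb X$ lies within $X_1$ or $X_2$, and therefore maps
homomorphically to $\mathbb H$. A homomorphism from a tournament to an oriented
graph is an embedding. It follows that $\mathbb X$ is an $\mathcal F$-free
oriented graph, and there is an embedding $\iota\colon\mathbb X\to\mathbb H$. The
operations $d_1=\iota\delta_1$ and $d_2=\iota\delta_2$ preserve edges. The maps
$\pi,\pi'$ show that they also preserve $\neq$ and non-adjacency. Together with
$d_0=\iota(x)$ and $d_3=\iota(z)$ they satisfy \eqref{q1}, \eqref{q2} and
\eqref{d}.

Given $k\le l$ with $l\ge2$, choose $T\in\mathcal F$ with more than $l$ vertices.
Constrain each set of $l$ vertices of $T$ by the orbit of its embeddings in
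$\mathbb H$. This is a $(k,l)$-minimal instance with nonempty constraints and no
solution.

Finally, suppose that $w$ is an $N$-ary quasi near unanimity polymorphism. Take
$T\in\mathcal F$ with distinct vertices $v_0,\dots,v_N$, and identify $T-v_0$
with a subgraph of $\mathbb H$. For $1\le i\le N$, deleting the edge between
$v_0$ and $v_i$ makes $T$ $\mathcal F$-free. By homogeneity there is $a_i\in H$
joined to each vertex of $T-\{v_0,v_i\}$ in the same way as $v_0$ is. Choose also
$v_i'\in H$ joined to $a_i$ in the same way as $v_i$ is joined to $v_0$. Send
$v_0$ to $w(a_1,\dots,a_N)$ and every other vertex $v$ to $w(v,\dots,v)$. The
image of $v_i$ equals $w(v_i,\dots,v_i',\dots,v_i)$, with $v_i'$ in position $i$.
Hence this map is a homomorphism from $T$ to $\mathbb H$, a contradiction.
\end{proof}

\begin{problems}\label{prob}
(a) Can one take $m=n$ in Theorem \ref{main}, as one can in the idempotent case
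\cite{L}? If not, is $m$ bounded by a polynomial in $n$?

(b) Does every first-order reduct of a finitely bounded homogeneous structure
with quasi J\'onsson polymorphisms have bounded width? Our proof of Theorem
\ref{bw} needs both transitivity and the closing of long cycles, and Lemma
\ref{quo} fails for the order of the rationals.

(c) Under the hypotheses of Theorem \ref{bw}, if $\mathbb B$ has a finite
signature, must it have a quasi near unanimity polymorphism?
\end{problems}

\end{document}
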